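\documentclass{amsart}

\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools,enumerate,hyperref}
\usepackage{a4wide}

\newcommand{\m}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[]{Optimal almost uniform convergence for noncommutative martingales below $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Ricard showed that a noncommutative $L_p$-martingale $(x_n)$ may fail to converge almost uniformly when $1\leq p<2$. We determine how much of this convergence survives. For a self-adjoint martingale, $\varphi(x_n)$ converges almost uniformly whenever $\varphi$ is continuous and grows at most like $|s|^{p/2}$, and this growth is optimal. The martingale itself converges once the projection is allowed to move by $o(1)$ in operator norm. We also prove Doob's inequality in its literal form $|x_n|\leq a$, $a\in L_p$, for all $p>1$, with weak type at $p=1$. For $p>1$, all of this holds for ergodic averages as well. The main tool is a trace norm estimate for the defect in Jensen's inequality for resolvents.
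\end{abstract}

\maketitle

\section{Introduction}

Since the work of Segal \cite{Seg53}, almost everywhere convergence on a noncommutative probability space $(\m M,\tau)$ has been expressed through Egorov's condition. A sequence $(x_n)$ tends to $x_\infty$ \emph{almost uniformly} (a.u.) if, for every $\varepsilon>0$, some projection $e\in\m M$ satisfies
\begin{equation}\label{au}
\tau(1-e)<\varepsilon\qquad\text{and}\qquad \|(x_n-x_\infty)e\|\to0 .
\end{equation}
It does so \emph{bilaterally almost uniformly} (b.a.u.) if one only asks for
\begin{equation}\label{bau}
\tau(1-e)<\varepsilon\qquad\text{and}\qquad \|e(x_n-x_\infty)e\|\to0 .
\end{equation}
Lance \cite{Lan76} obtained \eqref{au} for the averages $M_n(T)(x)=\frac1n\sum_{k=0}^{n-1}T^kx$ of a bounded operator under an automorphism. For integrable data, \eqref{bau} is due to Cuculescu \cite{Cuc71} for martingales and to Yeadon \cite{Yea77} for ergodic averages. The maximal inequalities of Junge \cite{Jun02} and of Junge and Xu \cite{JuXu07} later led to \eqref{au} in $L_p$ for $p\geq2$. Hong, Junge and Parcet \cite{HJP16} reached the column Hardy spaces $H_p^c$, $1\leq p<2$. Finally, Hong and Ricard \cite{HR24} proved that \eqref{au} is false on $L_p$ for every $1\leq p<2$, in both settings. Recent individual theorems below $L_2$, such as \cite{HW26}, are accordingly bilateral.

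Condition \eqref{bau} only sees the corners $ex_ne$. It gives no direct information on $|x_n|$ or on the spectral decomposition of $x_n$. One may therefore ask whether some one-sided theorem holds on the whole of $L_p$, and which is the best one. In this paper we answer this question. Below, $x_n=\m E_n(x)$ is the martingale of $x$ for an increasing filtration, and $x_\infty$ is its limit in $L_p$.

\begin{thm}\label{thm:conv}
Let $1\leq p<2$, let $x\in L_p(\m M)$ be self-adjoint and let $\varphi:\mathbb R\to\mathbb C$ be continuous.
\begin{enumerate}[{\rm (i)}]
\item If $\varphi(s)=O(|s|^{p/2})$ at infinity, then $\varphi(x_n)\to\varphi(x_\infty)$ almost uniformly.
\item If $\varphi(s)=O(|s|^{p})$ at infinity, then $\varphi(x_n)\to\varphi(x_\infty)$ bilaterally almost uniformly.
\end{enumerate}
For arbitrary $x\in L_p(\m M)$, $|x_n|^{p/2}\to|x_\infty|^{p/2}$ almost uniformly.
\end{thm}

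The exponent $p/2$ cannot be improved. For any nondecreasing $\varphi$ which is not $O(s^{p/2})$, we give an example in which $(\varphi(x_n)e)$ is unbounded for every nonzero projection $e$ (Theorem \ref{thm:opt}). The theorem of \cite{HR24} is the case $\varphi(s)=s$. Thus what governs almost uniform convergence is that $\varphi$ maps $L_p$ into $L_2$.

It follows from Theorem \ref{thm:conv} that the failure of \eqref{au} is repaired by a vanishingly small motion of the projection, even in $L_1$.

\begin{thm}\label{thm:move}
Let $x\in L_1(\m M)$ and $\varepsilon>0$. There are projections $e$ and $e_n$ in $\m M$ such that $\tau(1-e)<\varepsilon$, $x_\infty e$ is bounded, and
$$\|e_n-e\|\to0,\qquad \|x_ne_n-x_\infty e\|\to0 .$$
\end{thm}

Both results rest on a weak type inequality for $|x_n|^p$ (Proposition \ref{prop:key}). For $p=1$, it is Cuculescu's inequality with $x_n$ replaced by its modulus. It also gives Doob's inequality in its classical form.

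\begin{thm}\label{thm:doob}
Let $1<p<\infty$ and $x\in L_p(\m M)$. There is a positive $a\in L_p(\m M)$ with $\|a\|_p\leq C_p\|x\|_p$ and
$$|x_n|\leq a\qquad\text{for all } n.$$
More generally, given $0<\theta<\min(p,2)$, one can achieve $|x_n|^\theta\leq a^\theta$ with $\|a\|_p\leq C_{p,\theta}\|x\|_p$.
\end{thm}

For self-adjoint $x$, Junge's theorem gives $-a\leq x_n\leq a$, which does not control $|x_n|$. For $p>2$, Theorem \ref{thm:doob} follows from his result and Kadison's inequality $|x_n|^2\leq\m E_n(|x|^2)$. We know of no earlier proof for $p\leq2$. It is not a formal consequence of the usual maximal inequality: for $p<2$ it is false for the differences $x_n-x_{n-1}$, see Section \ref{sec:opt}.

In Section \ref{sec:erg} we prove the three theorems for the ergodic averages of any trace preserving unital completely positive map, when $p>1$. The ergodic endpoint $p=1$ is left open.

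The obstacle is that $|s|^p$ is not operator convex on $\mathbb R$, so that $(|x_n|^p)$ need not be a submartingale. We show that for $1<p<2$ the defect in the operator Jensen inequality, though not positive, has trace norm bounded by a multiple of its trace (Lemma \ref{lem:jensen}). These traces telescope. The idea of controlling an error by the loss of a norm under averaging is close in spirit to \cite{RiXu16}. At $p=1$, we combine a resolvent version of this estimate with Cuculescu's projections.

\section{Preliminaries}

Throughout, $\tau$ is a normal faithful tracial state on $\m M$ and $\|\cdot\|$ is the operator norm. We write $L_0(\m M)$ for the algebra of affiliated operators, and refer to \cite{PiXu03} for the spaces $L_p(\m M)$. The $\m E_n$, $n\geq0$, are the trace preserving conditional expectations onto an increasing sequence of von Neumann subalgebras $\m M_n$. The constants in $\lesssim$ and $\approx$ depend only on the exponents involved.

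By intersecting countably many projections, $Y_n\to Y$ a.u. as soon as, for each $\varepsilon>0$, there is a projection $e$ with
\begin{equation}\label{crit}
\tau(1-e)<\varepsilon\qquad\text{and}\qquad\limsup_n\|(Y_n-Y)e\|\leq\varepsilon .
\end{equation}
The same remark applies to b.a.u. convergence. If $z\in L_0(\m M)$ and $f$ is a projection, the kernel projection $e$ of $(1-f)z$ satisfies
\begin{equation}\label{ker}
\tau(1-e)\leq\tau(1-f),\qquad ze=fze .
\end{equation}

For $t>0$ and $s\in\mathbb R$, put
$$\la s\ra_t=(t^2+s^2)^{1/2},\qquad F_t(s)=\frac{s^2}{t^2+s^2}=1-t\,\mathrm{Im}\frac1{s-it}.$$
By homogeneity, for $0<p<2$,
\begin{equation}\label{power}
|s|^p=c_p\int_0^\infty F_t(s)\,t^{p-1}\,dt .
\end{equation}
Since inversion reverses the order, $|u|^2\leq|v|^2$ implies $F_t(|u|)\leq F_t(|v|)$, and so $|u|^p\leq|v|^p$. From $|u+v|^2\leq2|u|^2+2\|v\|^2$ we get
\begin{equation}\label{pert}
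|u+v|^p\leq2\big(|u|^p+\|v\|^p\big),\qquad u\in L_0(\m M),\ v\in\m M,\ 0<p<2 .
\end{equation}

If $u,v\in L_0(\m M)$ are self-adjoint, left multiplication by $u$ and right multiplication by $v$ commute on $L_2(\m M)$. Their joint spectral measure at the vector $1$ is a probability measure $\mu_{u,v}$ on $\mathbb R^2$, and
\begin{equation}\label{joint}
\tau\big(\alpha(u)\beta(v)\big)=\int\alpha(a)\beta(b)\,d\mu_{u,v}(a,b)
\end{equation}
whenever $\alpha(u)$ and $\beta(v)$ belong to $L_r$-spaces with conjugate exponents.

To pass to self-adjoint elements, we use
$$\tilde x=\begin{pmatrix}0&x^*\\x&0\end{pmatrix}\in L_p(\mathbb M_2\otimes\m M),\qquad |\tilde x|=|x|\oplus|x^*|,$$
with the normalized trace. A projection $\tilde e\in\mathbb M_2\otimes\m M$ yields a projection $e\in\m M$ through $e\oplus0=\tilde e\wedge(1\oplus0)$, and $\tau(1-e)\leq2\tau(1-\tilde e)$.

We recall the weak type inequalities of \cite{Cuc71} and \cite{Yea77}.

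\begin{lem}\label{lem:weak}
Let $h\in L_1(\m M)$ be positive. Let $h_n=\m E_n(h)$, or $h_n=M_n(T)(h)$ with $T$ positive, unital and trace preserving. For each $\lambda>0$ there is a projection $e$ such that $\tau(1-e)\leq C\|h\|_1/\lambda$ and $eh_ne\leq\lambda$ for all $n$. The constant $C$ is universal.
\end{lem}

\section{Proof of Theorems \ref{thm:conv}, \ref{thm:move} and \ref{thm:doob}}\label{sec:main}

Everything is deduced from the following estimate, which is proved in the next section.

\begin{prop}\label{prop:key}
Let $1\leq p<2$, $x\in L_p(\m M)$ and $\lambda>0$. There is a projection $e\in\m M$ such that
\begin{equation}\label{key}
\tau(1-e)\leq C_p\,\lambda^{-p}\|x\|_p^p\qquad\text{and}\qquad e|x_n|^pe\leq\lambda^p\quad\text{for all }n .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The last assertion follows from (i) applied to $\tilde x$, so let $x=x^*$.

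\smallskip
\emph{Step 1: resolvents.} Put $R_n=(x_n-i)^{-1}$ for $n\leq\infty$. Let $w\in L_0(\m M)$ be self-adjoint, and set
$$c=(w-i)^{-1},\qquad v_n=(x_n-w)c,\qquad k_n=(1+|v_n|^2)^{-1}.$$
Then $(x_n-i)c=1+v_n$, hence $R_n-c=-R_nv_n$ and
$$R_n-c=-R_nv_nk_n+(R_n-c)(1-k_n).$$
We have $\|R_n\|,\|c\|\leq1$, and both $|v_nk_n|^2$ and $(1-k_n)^2$ are at most $|v_n|^p$. So, for every projection $e$,
\begin{equation}\label{res}
\|(R_n-c)e\|\leq3\,\big\||v_n|^{p/2}e\big\| .
\end{equation}

Take $w=x_m$. Then $c=R_m\in\m M_m$, and $v_n=\m E_n((x_\infty-x_m)c)$ for $n\geq m$. Moreover $\|(x_\infty-x_m)c\|_p\to0$ as $m\to\infty$. Given $\varepsilon>0$ and $m$ large, \eqref{key} and \eqref{res} provide $e$ with $\tau(1-e)<\varepsilon$ and $\|(R_n-R_m)e\|\leq\varepsilon/2$ for all $n\geq m$. As $R_n\to R_\infty$ in $L_1$, the same bound holds for $n=\infty$. By \eqref{crit}, $R_n\to R_\infty$ a.u. Replacing $x$ by $-x$ gives the same for $(x_n+i)^{-1}$.

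\smallskip
\emph{Step 2: functions in $C_0(\mathbb R)$.} The product of two bounded a.u. convergent sequences converges a.u. This follows from $a_nb_n-ab=a_n(b_n-b)+(a_n-a)b$ and \eqref{ker}. Together with \eqref{crit}, it shows that the $\varphi\in C_0(\mathbb R)$ for which $\varphi(x_n)\to\varphi(x_\infty)$ a.u. form a closed algebra. By Step 1 and the Stone--Weierstrass theorem, this algebra is $C_0(\mathbb R)$.

\smallskip
\emph{Step 3: tails.} For $K\geq1$ and $u\geq0$, let
$$H_K(u)=\int_K^\infty\frac u{t^2+u}\,t^{p-1}\,dt .$$
This function is operator monotone and subadditive. It satisfies $H_K(u)\lesssim\min(u^{p/2},uK^{p-2})$, and $H_K(s^2)\geq|s|^p/2$ for $|s|\geq K$. Write $x=x'+x''$ with $x'=x1_{(L,\infty)}(|x|)$. Then $x_n^2\leq2|x_n'|^2+2L^2$, and therefore
$$|x_n|^p1_{[K,\infty)}(|x_n|)\leq2H_K(x_n^2)\lesssim|x'_n|^p+L^2K^{p-2}.$$
Let $\varepsilon>0$. Choose first $L$ large, apply \eqref{key} to $x'$, and then choose $K$ large. We obtain a projection $e\leq1_{[0,K]}(|x_\infty|)$ with $\tau(1-e)<\varepsilon$ and
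\begin{equation}\label{tail}
e\,|x_n|^p1_{[K,\infty)}(|x_n|)\,e\leq\varepsilon\qquad\text{for all }n .
\end{equation}

We may assume that $\varphi$ is real. Let $\chi$ be continuous and compactly supported, with $0\leq\chi\leq1$ and $\chi=1$ on $[-K,K]$. Step 2 applies to $\varphi\chi$. The remainder $\psi=\varphi(1-\chi)$ satisfies $\psi(x_\infty)e=0$. In case (i), $\psi(s)^2\leq A|s|^p1_{|s|\geq K}$ with $A$ depending only on $\varphi$, so \eqref{tail} gives $\|\psi(x_n)e\|^2\leq A\varepsilon$. In case (ii), $|\psi(s)|\leq A|s|^p1_{|s|\geq K}$, so $\|e\psi(x_n)e\|\leq A\varepsilon$. We conclude by \eqref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:move}]
We first find a projection $e$ with $\tau(1-e)<\varepsilon$ and $x_\infty e$ bounded, and elements $w_n=w_ne\in\m M$ such that
\begin{equation}\label{graph}
\|w_n-e\|\to0,\qquad\|x_nw_n-x_\infty e\|\to0 .
\end{equation}
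Suppose that $x=x^*$. By Step 1, there is a projection $f$ with $\tau(1-f)<\varepsilon/2$ and $\|(R_n-R_\infty)f\|\to0$. By \eqref{ker} and a spectral truncation, there is $e$ with $\tau(1-e)<\varepsilon$ such that $b=(x_\infty-i)e$ is bounded and $b=fb$. Set $w_n=R_nb$. Then $w_n\to R_\infty b=e$ in norm, and $x_nw_n=b+iw_n\to x_\infty e$ in norm.

For general $x$, let $\tilde e$ and $\tilde w_n$ be given by this construction for $\tilde x$ and $\varepsilon/2$. Let $e\oplus0=\tilde e\wedge(1\oplus0)$, and let $w_n$ be the $(1,1)$ entry of $\tilde w_n(e\oplus0)$. The $(2,1)$ entry of $\tilde x_n\tilde w_n(e\oplus0)$ is $x_nw_n$, so \eqref{graph} holds.

For large $n$, $w_n^*w_n$ is invertible in $e\m Me$ and its inverse tends to $e$. The projections $e_n=w_n(w_n^*w_n)^{-1}w_n^*$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doob}]
The argument is of Marcinkiewicz type, as in \cite{JuXu07,Dir15}. Fix $q$ with $\max(1,\theta)<q<\min(p,2)$. For $j\in\mathbb Z$, apply Proposition \ref{prop:key} in $L_q$ to $x1_{(2^j,\infty)}(|x|)$ with $\lambda=2^j$. The rest of $x$ has norm at most $2^j$. By \eqref{pert}, we get projections $f_j$ with
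$$f_j|x_n|^qf_j\leq4\cdot2^{jq}\quad\text{for all }n,\qquad\tau(1-f_j)\lesssim2^{-jq}\tau\big(|x|^q1_{(2^j,\infty)}(|x|)\big).$$
Let $e_j=\bigwedge_{i\geq j}f_i$ and $d_j=e_j-e_{j-1}$. Then
$$\sum_j2^{jp}\tau(1-e_{j-1})\lesssim\sum_i2^{i(p-q)}\tau\big(|x|^q1_{(2^i,\infty)}(|x|)\big)\lesssim\|x\|_p^p .$$
Hence $e_j\uparrow1$, and $a=\sum_j2^jd_j$ satisfies $\|a\|_p\lesssim\|x\|_p$.

Fix $n$ and let $\pi_m=1_{(2^m,\infty)}(|x_n|)$. We have
$$|x_n|^\theta\leq2^\theta\sum_m2^{m\theta}\pi_m,\qquad\|\pi_md_j\|\leq2\min\big(1,2^{(j-m)q/2}\big),$$
and $\pi_m$ vanishes on $\bigwedge_je_j$. Thus, for a vector $\xi$ in the range of some $e_J$,
$$2^{m\theta/2}\|\pi_m\xi\|\leq2\sum_j\kappa_{j-m}\,2^{j\theta/2}\|d_j\xi\|,\qquad\kappa_r=2^{-r\theta/2}\min(1,2^{rq/2}).$$
The sequence $(\kappa_r)$ is summable because $0<\theta<q$. Young's inequality gives $e_J|x_n|^\theta e_J\lesssim a^\theta e_J$. Let $J\to\infty$ and multiply $a$ by a constant.
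\end{proof}

\section{Proof of the estimates}

We need the following substitute for operator convexity. Its proof is given in the next section.

\begin{lem}\label{lem:jensen}
Let $\Phi:\m M\to\m M$ be positive, unital and trace preserving. Let $x\in L_1(\m M)$ be self-adjoint and put $y=\Phi(x)$.
\begin{enumerate}[{\rm (i)}]
\item For $t>0$, $\ \|\Phi(F_t(x))-F_t(y)\|_1\leq2t^{-1}\,\tau\big(\la x\ra_t-\la y\ra_t\big)$.
\item If $1<p<2$ and $x\in L_p(\m M)$, then $\ \big\|\Phi(|x|^p)-|y|^p\big\|_1\lesssim\|x\|_p^p-\|y\|_p^p$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By passing to $\tilde x$, we may assume that $x=x^*$.

\smallskip
\emph{The case $p>1$.} Let $\Delta_k=\m E_k(|x_{k+1}|^p)-|x_k|^p$. By Lemma \ref{lem:jensen}(ii), $\sum_k\|\Delta_k\|_1\lesssim\|x\|_p^p$. For $n<N$,
$$|x_n|^p=\m E_n\Big(|x_N|^p-\sum_{k=n}^{N-1}\Delta_k\Big).$$
The same lemma shows that $\|\m E_N(|x_\infty|^p)-|x_N|^p\|_1\to0$. Letting $N\to\infty$, we find
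$$|x_n|^p\leq\m E_n(h),\qquad h=|x_\infty|^p+\sum_k|\Delta_k|,\qquad\|h\|_1\lesssim\|x\|_p^p .$$
Now apply Lemma \ref{lem:weak} to $h$.

\smallskip
\emph{The case $p=1$.} By homogeneity, take $\lambda=2$. Put $z_n=\la x_n\ra_1$ and
$$\sigma_n=\tau(z_n-z_{n-1}),\qquad\delta_n=\big\|\m E_{n-1}(z_n^{1/2})-z_{n-1}^{1/2}\big\|_1 .$$
The usual integral formula for the fourth root gives
$$(1+s^2)^{1/4}=1+\frac{\sqrt2}\pi\int_1^\infty F_t(s)\,\frac{(t^2-1)^{1/4}}t\,dt .$$
So Lemma \ref{lem:jensen}(i) yields $\delta_n\leq\int_1^\infty t^{-3/2}\tau(\la x_n\ra_t-\la x_{n-1}\ra_t)\,dt$. Since $t\leq\la s\ra_t\leq t+|s|$, telescoping gives
\begin{equation}\label{sums}
\sum_{n\geq1}\delta_n\leq2\|x\|_1,\qquad\tau(z_0-1)+\sum_{n=1}^N\sigma_n\leq\|x\|_1 .
\end{equation}

We run Cuculescu's construction on $(z_n)$, although this is not a submartingale. Let $q_{-1}=1$ and
$$q_n=q_{n-1}1_{[0,2]}(q_{n-1}z_nq_{n-1})\in\m M_n .$$
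Then $q_nz_nq_n\leq2$ and $\tau((q_{n-1}-q_n)(z_n-1))\geq\tau(q_{n-1}-q_n)$. We sum by parts and use $z_N\geq1$ to get
\begin{equation}\label{abel}
\tau(1-q_N)\leq\tau(z_0-1)+\sum_{n=1}^N\tau\big(q_{n-1}(z_n-z_{n-1})\big).
\end{equation}

Fix $n\geq1$ and write $q=q_{n-1}$, $u=z_n^{1/2}$, $v=z_{n-1}^{1/2}$. Both $vq$ and $v^{-1}$ belong to $\m M_{n-1}$, with $\|vq\|\leq\sqrt2$ and $\|v^{-1}\|\leq1$. The identity $u^2-v^2=(u-v)^2+v(u-v)+(u-v)v$ gives
\begin{align*}
\tau\big(q(u^2-v^2)\big)&=\|(u-v)q\|_2^2+2\,\mathrm{Re}\,\tau\big(qv(u-v)\big)\leq2\|(u-v)v^{-1}\|_2^2+2\sqrt2\,\delta_n,\\
\|(u-v)v^{-1}\|_2^2&=\tau\big(v^{-2}(u^2-v^2)\big)-2\tau\big(v^{-1}(u-v)\big)\leq\tau\big(v^{-2}(u^2-v^2)\big)+2\delta_n .
\end{align*}
Let $w(b)=1-\la b\ra_1^{-1}\geq0$. By \eqref{joint} and the convexity of $\la\cdot\ra_1$,
\begin{align*}
\sigma_n-\tau\big(v^{-2}(u^2-v^2)\big)&=\int w(b)\big(\la a\ra_1-\la b\ra_1\big)\,d\mu_{x_n,x_{n-1}}\\
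&\geq\int w(b)\frac b{\la b\ra_1}(a-b)\,d\mu_{x_n,x_{n-1}}=0,
\end{align*}
where the last equality is the martingale property. Altogether,
$$\tau\big(q_{n-1}(z_n-z_{n-1})\big)\leq2\sigma_n+7\delta_n .$$
By \eqref{sums} and \eqref{abel}, $e=\bigwedge_nq_n$ satisfies $\tau(1-e)\leq16\|x\|_1$. Finally, $e|x_n|e\leq ez_ne\leq2$ for all $n$.
\end{proof}

\section{Proof of Lemma \ref{lem:jensen}}

(i) As $F_t$ is expressed through the imaginary part of a resolvent, it is enough to show that
\begin{equation}\label{resjensen}
\big\|\Phi\big((x-it)^{-1}\big)-(y-it)^{-1}\big\|_1\leq\frac2{t^2}\,\tau\big(\la x\ra_t-\la y\ra_t\big).
\end{equation}
Both sides are continuous in $x\in L_1(\m M)$, by the resolvent identity and because $\tau(\la x\ra_t)=\|x-it\|_1$. We may thus assume that $x=\sum_ja_jP_j$ has finite spectrum, with spectral projections $P_j$. The operators $Q_j=\Phi(P_j)$ are positive, with $\sum_jQ_j=1$ and $\sum_ja_jQ_j=y$. Put
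$$R=(y-it)^{-1},\qquad K_j=(a_j-y)R=(a_j-it)R-1 .$$
Expanding the products, we find
$$\sum_j\frac{K_jQ_jK_j}{a_j-it}=R(y-it)R-2R+\sum_j\frac{Q_j}{a_j-it}=\Phi\big((x-it)^{-1}\big)-R .$$
Since $K_j$ is normal, $\|K_jQ_jK_j\|_1\leq\|K_jQ_j^{1/2}\|_2\|Q_j^{1/2}K_j\|_2=\tau(Q_j|K_j|^2)$. The left-hand side of \eqref{resjensen} is therefore at most
\begin{equation}\label{mid}
\sum_j\tau\Big(Q_j\,\frac{(a_j-y)^2}{\la a_j\ra_t\la y\ra_t^2}\Big).
\end{equation}

For real $a$ and $b$, we have $\la a\ra_t^2\la b\ra_t^2-(t^2+ab)^2=t^2(a-b)^2$. Hence
$$\la a\ra_t-\la b\ra_t-\frac b{\la b\ra_t}(a-b)=\frac{t^2(a-b)^2}{\la b\ra_t\big(\la a\ra_t\la b\ra_t+t^2+ab\big)}\geq\frac{t^2}2\,\frac{(a-b)^2}{\la a\ra_t\la b\ra_t^2}.$$
Apply this with $a=a_j$ and $b=y$ in \eqref{mid}. The linear terms disappear because $\sum_j(a_j-y)Q_j=0$. Also $\sum_j\la a_j\ra_t\tau(Q_j)=\tau(\la x\ra_t)$. This proves \eqref{resjensen}.

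(ii) For $1<p<2$, the integral $\int_0^\infty(\la s\ra_t-t)\,t^{p-2}\,dt$ converges, and it equals $c_p'|s|^p$ by homogeneity. Integrating (i) against $c_pt^{p-1}dt$ and using \eqref{power}, we obtain (ii) with the constant $2c_pc_p'$. \qed

\section{Ergodic averages}\label{sec:erg}

In this section $T:\m M\to\m M$ is unital, completely positive and trace preserving. We write $x_n=M_n(T)(x)$, and $x_\infty$ for its limit in $L_p$.

\begin{thm}\label{thm:erg}
Proposition \ref{prop:key} and Theorems \ref{thm:conv}, \ref{thm:move} and \ref{thm:doob} hold for $x_n=M_n(T)(x)$, provided $x\in L_p(\m M)$ with $p>1$. In particular, if $1<p<2$, then $|x_n-x_\infty|^{p/2}\to0$ almost uniformly.
\end{thm}

Fix $1<p<2$ and let $g(s)=\mathrm{sgn}(s)|s|^{p/2}$. For self-adjoint $u,v\in L_p(\m M)$, we use the Bregman divergence
$$B(u,v)=\|u\|_p^p-\|v\|_p^p-p\,\tau\big(\mathrm{sgn}(v)|v|^{p-1}(u-v)\big).$$
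It is convex in $u$.

\begin{lem}\label{lem:breg}
We have $B(u,v)\approx\|g(u)-g(v)\|_2^2$. Moreover, there is $c=c(p)>0$ such that, for $j\in\mathbb N$ and $0\leq\theta\leq2^{-j}$,
$$B\big((1-\theta)v+\theta u,\,v\big)\leq(2+c)^{-j}B(u,v).$$
\end{lem}

\begin{proof}
For scalars $a,b$, the two quantities are continuous and $p$-homogeneous, and they vanish only when $a=b$. Near a point $a=b\neq0$, both are comparable to $(a-b)^2$. So they are equivalent, by compactness. The operator case follows from \eqref{joint}. In particular $B(v,u)\geq cB(u,v)$ for some $c>0$. With $w=(u+v)/2$,
$$B(u,v)-2B(w,v)=B(u,w)+B(v,w)\geq cB(w,v).$$
This is the claim for $j=1$ and $\theta=1/2$. Iteration and convexity give the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
We first prove \eqref{key}, and may assume that $x=x^*$. We write $M_n=M_n(T)$. By Lemma \ref{lem:weak}, it suffices to find a positive $h$ with $\|h\|_1\lesssim\|x\|_p^p$ and
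\begin{equation}\label{dom}
|x_n|^p\leq8M_{2^{k+1}}(h)+2h\qquad\text{for }2^k\leq n<2^{k+1},\ k\geq0 .
\end{equation}
We separate short and long variations, as in \cite{JKRW98}, but we measure them with $B$.

For an interval $I$ of nonnegative integers, let $x_I=|I|^{-1}\sum_{i\in I}T^ix$. Put $y_k=x_{2^k}$ and $\Phi_k=\frac12(1+T^{2^k})$, so that $y_{k+1}=\Phi_k(y_k)$ and $\|y_k\|_p$ is nonincreasing. For $l\leq k$, set $D_{l,k}=\|y_l\|_p^p-\|y_{k+1}\|_p^p$. Then
\begin{equation}\label{tele}
\sum_{k\geq j}D_{k-j,k}\leq(j+1)\|x\|_p^p .
\end{equation}
Let $\m D_{l,k}$ be the set of the $2^{k+1-l}$ dyadic intervals of length $2^l$ in $[0,2^{k+1})$. The mean of the $x_J$, $J\in\m D_{l,k}$, is $y_{k+1}$, and $\|x_J\|_p\leq\|y_l\|_p$. The linear terms in $B$ cancel in the sum, so
\begin{equation}\label{var}
\sum_{J\in\m D_{l,k}}B(x_J,y_{k+1})\leq2^{k+1-l}D_{l,k}.
\end{equation}

\smallskip
\emph{Step 1: reduction to $n=2^k$.} Let $1\leq j\leq k$ and $l=k-j$. For $J=[m,m+2^l)\in\m D_{l,k}$ with $m\geq2^k$, put $\delta_J=g(x_{m+2^l})-g(x_m)$. We have $x_{m+2^l}=(1-\theta)x_m+\theta x_J$ with $\theta\leq2^{-j}$. Convexity and \eqref{var} give $B(x_m,y_{k+1})\leq2D_{l,k}$. By Lemma \ref{lem:breg} and the triangle inequality in $L_2$,
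$$\|\delta_J\|_2^2\lesssim(2+c)^{-j}B(x_J,x_m)\lesssim(2+c)^{-j}\big(B(x_J,y_{k+1})+D_{l,k}\big).$$
There are $2^j$ such intervals $J$, so $\sum_J\|\delta_J\|_2^2\lesssim(1+c/2)^{-j}D_{k-j,k}$ by \eqref{var}. In view of \eqref{tele},
$$h_1=2\sum_{k}\sum_{j=1}^kj^2\sum_J\delta_J^2\qquad\text{satisfies}\qquad\|h_1\|_1\lesssim\|x\|_p^p .$$
If $2^k\leq n<2^{k+1}$, the binary expansion of $n$ writes $g(x_n)-g(y_k)$ as a sum of terms $\delta_J$, with at most one for each $j$. The Cauchy--Schwarz inequality gives $(g(x_n)-g(y_k))^2\leq h_1$. Since $g(s)^2=|s|^p$,
\begin{equation}\label{s1}
|x_n|^p\leq2|y_k|^p+2h_1 .
\end{equation}

\smallskip
\emph{Step 2: averaging over shifts.} For $0\leq s<2^k$, we have
\begin{equation}\label{shift}
|y_k|^p\leq2T^s(|y_k|^p)+2\big|T^s(|y_k|^p)-|T^sy_k|^p\big|+2\big(g(y_k)-g(T^sy_k)\big)^2 .
\end{equation}
By Lemma \ref{lem:jensen}(ii), the trace of the second term is at most a constant times
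$$\|y_k\|_p^p-\|T^sy_k\|_p^p\leq\|y_k\|_p^p-\|T^{2^k}y_k\|_p^p\leq2D_{k,k}.$$
For the third term, note that $T^sy_k=x_{[s,s+2^k)}$, and split $[s,s+2^k)$ into its maximal dyadic subintervals. A given $J\in\m D_{l,k}$ occurs for at most $2^l$ values of $s$, and it has weight $2^{l-k}$ in the average. By convexity and \eqref{var},
$$2^{-k}\sum_{s=0}^{2^k-1}B(T^sy_k,y_{k+1})\leq2\sum_{l=0}^k2^{l-k}D_{l,k},\qquad B(y_k,y_{k+1})\leq2D_{k,k}.$$
Let $h_2$ be the sum over $k$ of the averages over $s$ of the last two terms in \eqref{shift}. Lemma \ref{lem:breg} and \eqref{tele} give $\|h_2\|_1\lesssim\|x\|_p^p$, and
\begin{equation}\label{s2}
|y_k|^p\leq2M_{2^k}(|y_k|^p)+h_2 .
\end{equation}

\smallskip
\emph{Step 3: domination.} Let $\Delta_j=\Phi_j(|y_j|^p)-|y_{j+1}|^p$ and $h_3=|x|^p+\sum_j|\Delta_j|$. Then $\|h_3\|_1\lesssim\|x\|_p^p$ by Lemma \ref{lem:jensen}(ii). By induction on $k$,
$$|y_k|^p\leq\Psi_0(|x|^p)+\sum_{j=0}^{k-1}\Psi_{j+1}(|\Delta_j|),\qquad\Psi_j=\Phi_j\cdots\Phi_{k-1},\quad\Psi_k=\mathrm{id}.$$
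Each $\Psi_j$ is a convex combination of the $T^i$ with $0\leq i<2^k$. Hence $M_{2^k}\Psi_j\leq2M_{2^{k+1}}$ on positive elements, and $M_{2^k}(|y_k|^p)\leq2M_{2^{k+1}}(h_3)$. With \eqref{s1} and \eqref{s2}, this gives \eqref{dom} for $h=h_1+h_2+h_3$. So \eqref{key} holds.

\smallskip
\emph{Step 4: convergence.} Apart from Step 1 in the proof of Theorem \ref{thm:conv}, Section \ref{sec:main} only uses \eqref{key} and the fact that the maps $x\mapsto x_n$ are linear contractions on $\m M$ that preserve adjoints. It remains to show that $R_n\to R_\infty$ a.u. when $x=x^*$.

Recall that the fixed points of $T$ form a von Neumann subalgebra $\m N$, that $T$ is $\m N$-bimodular, and that $x_\infty=\m E_{\m N}(x)$. Take $w=x_\infty$ in \eqref{res}, so that $c=R_\infty\in\m N$. Then $v_n=M_n(u)$, where $u=(x-x_\infty)c\in L_p(\m M)$ and $\m E_{\m N}(u)=0$. By the mean ergodic theorem, $u=u'+b-Tb$ with $b\in\m M$ and $\|u'\|_p$ as small as we wish. By \eqref{pert},
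$$|v_n|^p\leq2|M_n(u')|^p+2\big(2\|b\|/n\big)^p .$$
So \eqref{key} and \eqref{crit} show that $|v_n|^{p/2}\to0$ a.u., and \eqref{res} concludes. The last assertion of the theorem is obtained by applying the ergodic form of Theorem \ref{thm:conv} to $x-x_\infty$.
\end{proof}

\section{Optimality}\label{sec:opt}

We use the matrices of \cite{HR24}, with a more direct lower bound.

\begin{thm}\label{thm:opt}
Let $1\leq p<2$. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\limsup_{s\to\infty}s^{-p/2}\varphi(s)=\infty$. On the hyperfinite $\mathrm{II}_1$ factor $\m M$ there are a positive $x\in L_p(\m M)$, a filtration $(\m E_n)$ and a trace preserving unital completely positive map $T$ such that, for every nonzero projection $e$,
$$\sup_n\|\varphi(\m E_n(x))e\|=\sup_n\|\varphi(M_n(T)(x))e\|=\infty .$$
In particular, neither sequence converges almost uniformly.
\end{thm}

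\begin{proof}
In $\mathbb M_N$, let $\eta_n=\sum_{k\leq n}e_{k,1}$, and let $P_n=\eta_n\eta_n^*/n$, a rank one projection. Let $\mathbb E_n$ be the conditional expectation onto $\m A_n=\mathbb M_n\oplus\ell_\infty^{N-n}$. Then
\begin{equation}\label{block}
\mathbb E_n(P_N)=\frac nNP_n+\frac1N\sum_{k>n}e_{k,k}.
\end{equation}
For $j\geq2$ and $s_j\geq1$, put $m_j=\lceil(2^jjs_j)^p\rceil$ and $N_j=jm_j$. The assumption on $\varphi$ allows us to choose $s_j$ with $\varphi(s_j)\geq jN_j^{1/2}$. Let $\m M=\bigotimes_{j\geq2}\mathbb M_{N_j}$, and let $X_j=js_jP_{N_j}$ in the $j$-th factor. Since $\|X_j\|_p\leq2^{-j}$, the element $x=\sum_jX_j$ is in $L_p(\m M)$.

Fix $j$. For $m_j\leq n\leq N_j$, let $y_n$ be the sum of $\mathbb E_n(X_j)$ and of some positive operator affiliated with the other factors. We claim that
\begin{equation}\label{lower}
\max_{m_j\leq n\leq N_j}\|\varphi(y_n)e\|\leq A\quad\Longrightarrow\quad\tau(e)\leq\frac1j+\frac{4A^2}{j^2}.
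\end{equation}
By \eqref{block}, $y_n$ commutes with $P_n$ and $y_n\geq s_jP_n$. Hence $\varphi(y_n)^2\geq\varphi(s_j)^2P_n$, and so
$$\|\eta_n^*e\|=n^{1/2}\|P_ne\|\leq A/j .$$
Taking differences, $\|e_{1,n}e\|\leq2A/j$ for $n>m_j$. Now \eqref{lower} follows from $\tau(e)=\sum_n\tau(e_{1,n}\,e\,e_{n,1})$.

For the filtration $\m M_n=\bigotimes_j\m A_{\min(n,N_j)}$, $n\geq1$, with $\m M_0=\mathbb C$, the operators $\m E_n(x)$ have the form just considered. Letting $j\to\infty$ in \eqref{lower} proves the first assertion.

For ergodic averages we use Neveu's construction (see \cite{Da79,JuXu07}), starting from a decreasing filtration. We run through the factors one after the other, replacing $\mathbb M_{N_j}$ successively by $\m A_{N_j-1},\dots,\m A_1$. Call $\m F_0=\mathrm{id},\m F_1,\dots$ the resulting conditional expectations. By \eqref{lower}, $\sup_{n\geq n_0}\|\varphi(\m F_n(x))e\|=\infty$ for all $n_0$ and all $e\neq0$.

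Given $0=\alpha_0<\alpha_1<\cdots$ tending to $1$, let $T=\sum_n(\alpha_{n+1}-\alpha_n)\m F_n$. Then $M_m(T)$ is a convex combination of the $\m F_n$. For $n\geq1$, the weight of $\m F_n$ is $\gamma_m(\alpha_{n+1})-\gamma_m(\alpha_n)$, where $\gamma_m(\alpha)=\frac1m\sum_{i<m}\alpha^i$. We choose alternately an integer $r_n$ large and $\alpha_{n+1}$ close to $1$. This makes $\|M_{r_n}(T)(x)-\m F_n(x)\|_p$ smaller than any prescribed sequence of positive numbers. The continuous functional calculus is continuous for convergence in measure \cite{Tik87}. So we can arrange that
$$\big\|\big(\varphi(M_{r_n}(T)(x))-\varphi(\m F_n(x))\big)f_n\big\|\leq1$$
for some projections $f_n$ with $\tau(1-f_n)\leq2^{-n}$. If $e\neq0$, then $e\wedge\bigwedge_{n\geq n_0}f_n\neq0$ for large $n_0$. The second assertion follows.

Finally, an a.u. convergent sequence $(Y_n)$ in $L_0(\m M)$ satisfies $\sup_n\|Y_ne\|<\infty$ for some nonzero projection $e$.
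\end{proof}

Applying Theorem \ref{thm:opt} to $\varphi^{1/2}$ shows that the growth in Theorem \ref{thm:conv}(ii) is optimal too, and that the power $p$ in \eqref{key} cannot be increased.

The same matrices show that Theorem \ref{thm:doob} does not follow from a two-sided bound. Let $1<p<2$ and $X=N^{1/p}P_N$, so that $\|X\|_p=1$. By Junge's theorem, the differences $d_n=\mathbb E_n(X)-\mathbb E_{n-1}(X)$, $2\leq n\leq N$, satisfy $-a\leq d_n\leq a$ with $\|a\|_p\lesssim1$. On the other hand, \eqref{block} gives
$$|d_n|=N^{1/p-1}\sqrt{n-1}\,(P_{n-1}+e_{n,n}).$$
Any common majorant of the $|d_n|$ therefore has normalized trace $\gtrsim N^{1/p-1/2}$.

\begin{thebibliography}{99}

\bibitem{Cuc71} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. \textbf{1} (1971), 17--27.

\bibitem{Da79} N. Dang-Ngoc, \emph{Pointwise convergence of martingales in von Neumann algebras}, Israel J. Math. \textbf{34} (1979), 273--280.

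\bibitem{Dir15} S. Dirksen, \emph{Weak-type interpolation for noncommutative maximal operators}, J. Operator Theory \textbf{73} (2015), 515--532.

\bibitem{HJP16} G. Hong, M. Junge and J. Parcet, \emph{Algebraic Davis decomposition and asymmetric Doob inequalities}, Comm. Math. Phys. \textbf{346} (2016), 995--1019.

\bibitem{HR24} G. Hong and \'E. Ricard, \emph{Failure of almost uniform convergence for noncommutative martingales}, arXiv preprint, 2024.

\bibitem{HW26} G. Hong and L. Wang, \emph{Pointwise convergence of noncommutative ergodic averages along the primes}, arXiv:2608.30339.

\bibitem{JKRW98} R. L. Jones, R. Kaufman, J. M. Rosenblatt and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 889--935.

\bibitem{Jun02} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.

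\bibitem{JuXu07} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{Lan76} E. C. Lance, \emph{Ergodic theorems for convex sets and operator algebras}, Invent. Math. \textbf{37} (1976), 201--214.

\bibitem{PiXu03} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RiXu16} \'E. Ricard and Q. Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. \textbf{44} (2016), 867--882.

\bibitem{Seg53} I. E. Segal, \emph{A non-commutative extension of abstract integration}, Ann. of Math. \textbf{57} (1953), 401--457.

\bibitem{Tik87} O. E. Tikhonov, \emph{Continuity of operator functions in topologies connected with a trace on a von Neumann algebra}, Izv. Vyssh. Uchebn. Zaved. Mat. (1987), no. 1, 77--79.

\bibitem{Yea77} F. J. Yeadon, \emph{Ergodic theorems for semifinite von Neumann algebras. I}, J. London Math. Soc. (2) \textbf{16} (1977), 326--332.

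\end{thebibliography}

\end{document}
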